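\documentclass{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\al}{\alpha}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title{The Sharp Sobolev Inequality for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant and all extremal functions in the $L^2$ Sobolev inequality for the Dunkl gradient, for every root system and every non-negative multiplicity function. This proves a conjecture of Velicu. The proof passes through the sharp logarithmic Sobolev inequality for Dunkl operators, which we also establish. In addition we show that the $L^1$ Sobolev inequality holds exactly when $N\geq 2$, and that radial functions need not be optimal for $p\neq 2$.
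\end{abstract}

\maketitle

\section{Introduction}

For $1\le p<N$, the Sobolev inequality on $\RR^N$ bounds $\norm{f}_{Np/(N-p)}$ by a multiple of $\norm{\nabla f}_p$. Its best constant was found by Aubin \cite{A} and Talenti \cite{T}. For $p=2$ the extremal functions are the translates, dilates and multiples of $(1+|x|^2)^{1-N/2}$.

The subject of this paper is the corresponding inequality for the Dunkl gradient,
\begin{equation}\label{sob}
\norm{f}_q\le C\norm{\nabla_kf}_p\qquad\forall f\in C_c^\infty(\RR^N),\qquad q=\frac{pd}{d-p}.
\end{equation}
Here $d=N+2\gamma$ is the homogeneous dimension and the norms refer to the Dunkl measure $\mu_k$; the notation is recalled in Section 2. Amri and Sifi \cite{AS} proved \eqref{sob} for $1<p<d$. For $p=2$, Velicu \cite{V} showed that the best constant $C_{DS}$ satisfies
\begin{equation}\label{old}
C_*\le C_{DS}\le |G|^{1/d}C_*,\qquad
C_*:=\left(\frac{2}{d(d-2)}\right)^{1/2}\left[\frac{\Gamma(d)}{M_k\,\Gamma(d/2)}\right]^{1/d},
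\end{equation}
where $G$ is the reflection group. The number $C_*$ is the best constant for radial functions, and he conjectured that radial functions are optimal. Adhikari, Anoop and Parui \cite{AAP} studied the existence of extremal functions for $N\geq3$. (They attribute the value of $C_{DS}$ to \cite{V}, but the current version of \cite{V} gives only \eqref{old}.) We know of no improvement of \eqref{old}.

Our main result proves the conjecture in full. Let $\dot H$ be the completion of $C_c^\infty(\RR^N)$ in the norm $\norm{\nabla_kf}_2$.

\begin{thm}[Sharp Sobolev inequality]\label{main}
For every root system and every $k\geq0$ with $d>2$, we have
$$\norm{f}_{2d/(d-2)}\le C_*\norm{\nabla_kf}_2\qquad\forall f\in\dot H.$$
Equality holds if and only if $f(x)=c\,(\lambda^2+|x-x_0|^2)^{1-d/2}$, where $c\in\RR$, $\lambda>0$, and $x_0$ is orthogonal to every root $\al$ with $k_\al>0$.
\end{thm}

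Since $\nabla_k$ is non-local and does not commute with general translations, the usual proofs are not available. We begin instead with the following result, of which non-sharp versions appear in \cite{V2}.

\begin{thm}[Sharp logarithmic Sobolev inequality]\label{lsi}
For every root system, every $k\geq0$, and all $f\in C_c^\infty(\RR^N)$ with $\norm{f}_2=1$,
$$\int f^2\log f^2\diff\mu_k\le\frac d2\log\left(\frac{4}{ed}\norm{\nabla_kf}_2^2\right)-\log M_k .$$
The constant is optimal, as centred Gaussians show.
\end{thm}

Theorem \ref{lsi} rests on an integrated Bochner inequality, which reduces to a computation for dihedral groups. (For $G=\mathbb Z_2^N$, a curvature inequality was obtained in \cite{LZ}.) Following Rothaus \cite{Ro} and the Bakry--\'Emery method \cite{BGL}, we apply it to a minimiser.

The logarithmic Sobolev inequality is classically a limit of Sobolev inequalities in high dimension \cite{BP}. Here we argue in the opposite direction. We show that the ratio $(C_*/C_{DS})^d\le1$ cannot increase when the same root system is viewed in $\RR^{N+2}$. By Theorem \ref{lsi} this ratio tends to $1$ as dimensions are added, so it equals $1$ throughout.

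We also examine other exponents. In \cite{V}, inequality \eqref{sob} is stated for $p=1$ and all $N$. The proof given there truncates $f$ as though $\nabla_k$ were local, and the statement itself needs a correction.

\begin{thm}\label{L1}
Let $\gamma>0$. Inequality \eqref{sob} holds for $p=1$ if and only if $N\geq2$.
\end{thm}

Lastly, the analogue of Velicu's conjecture for $p\ne2$ is false in general (Proposition \ref{break}). We do not determine the best constant for those exponents.

Section 2 fixes the notation. Section 3 contains the Bochner inequality, and Section 4 the proof of Theorem \ref{lsi}. Theorem \ref{main} is proved in Section 5, and Section 6 treats $p\neq2$.

\section{Preliminaries}

We refer to \cite{Rosler} for the basic theory. Let $R\subset\RR^N$ be a root system with $|\al|^2=2$, reflections $\sigma_\al$ and reflection group $G$, and let $k\ge0$ be $G$-invariant. Roots with $k_\al=0$ play no role and the others form a root system, so we assume $k>0$, allowing $R$ to be empty. Sums over roots run over a positive subsystem $R_+$. Functions are real-valued unless stated otherwise. Write
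$$x_\al=\langle\al,x\rangle,\qquad f^\al=f\circ\sigma_\al,\qquad \delta_\al f=\frac{f-f^\al}{x_\al},\qquad \partial_\xi=\langle\xi,\nabla\rangle .$$
The Dunkl operators are $T_\xi=\partial_\xi+\sum_\al k_\al\langle\al,\xi\rangle\delta_\al$, with $\nabla_k=(T_1,\dots,T_N)$ and $\Delta_k=\sum_jT_j^2$. We have
\begin{equation}\label{lap}
\Delta_kf=\Delta f+2\sum_\al k_\al\frac{\partial_\al f-\delta_\al f}{x_\al},\qquad
\Delta_k(x_\al f)=x_\al\Delta_kf+2T_\al f .
\end{equation}
Set $w_k=\prod_\al|x_\al|^{2k_\al}$, $\mathrm d\mu_k=w_k\diff x$, $\gamma=\sum_\al k_\al$ and $M_k=\int e^{-|x|^2/2}\diff\mu_k$. Let $F=R^\perp$ and $\varrho(x)=\operatorname{dist}(x,F)$.

The heat semigroup $P_t=e^{t\Delta_k}$ is Markov and commutes with each $T_j$. Its kernel $h_t(x,y)$ is smooth and symmetric, and satisfies $T_jh_t(\cdot,y)(x)=\frac{y_j-x_j}{2t}h_t(x,y)$. By \cite[Theorem 4.1]{ADH},
\begin{equation}\label{gauss}
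h_t(x,y)\le\frac{C}{\mu_k(B(x,\sqrt t))}\max_{g\in G}e^{-c|gx-y|^2/t}.
\end{equation}
Since $\mu_k(B(x,r))\asymp r^N\prod_\al(|x_\al|+r)^{2k_\al}$ and $\norm{h_t(x,\cdot)}_1=1$, there is $\epsilon_0>0$ such that
\begin{equation}\label{heat}
\norm{h_t(x,\cdot)}_s\le C\left[t^{d/2}\big(1+\varrho(x)/\sqrt t\big)^{\epsilon_0}\right]^{-(1-1/s)}\qquad(1<s<\infty).
\end{equation}

\section{The carr\'e-du-champ operator}

The carr\'e-du-champ operator of $\Delta_k$ is
$$\Gamma_k(f,g)=\nabla f\cdot\nabla g+\sum_\al k_\al\,\delta_\al f\,\delta_\al g,\qquad\Gamma_k(f)=\Gamma_k(f,f),$$
and $\EE(f):=\int\Gamma_k(f)\diff\mu_k=\norm{\nabla_kf}_2^2$; see \cite[Section 3]{V}.

All energy spaces below are completions of spaces of smooth functions. Their elements are locally $H^1$ away from the reflecting hyperplanes, so $\Gamma_k$ is defined almost everywhere. We have $\Gamma_k(\Phi(f))\le\operatorname{Lip}(\Phi)^2\,\Gamma_k(f)$, and similarly for maps of several variables. Hence, by weak compactness, these spaces are stable under Lipschitz maps vanishing at $0$.

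Let $\mathrm d\nu=M_k^{-1}e^{-|x|^2/2}\diff\mu_k$ and $L=\Delta_k-x\cdot\nabla$. The associated form is
$$\EE_\nu(f,g)=\int\Gamma_k(f,g)\diff\nu=-\int fLg\diff\nu .$$
The generalised Hermite polynomials \cite{Rosler} form an orthonormal basis of $L^2(\nu)$, and $L$ acts as $-n$ on those of degree $n$. Thus polynomials are dense in the form domain $H_\nu$ and in the operator domain $D(L)$, and $H_\nu$ embeds compactly in $L^2(\nu)$.

The interaction between different reflections is controlled by the next lemma.

\begin{lem}\label{dihedral}
For a polynomial $u$, put
$$B(u)=-\sum_{\al,\beta}k_\al k_\beta\langle\al,\beta\rangle\frac{\delta_\al u\cdot\delta_\beta\delta_\al u}{x_\al}.$$
Then $\sum_{g\in G}B(u)(gx)\geq0$ whenever $w_k(x)\ne0$.
\end{lem}

\begin{proof}
The terms with $\al=\beta$ vanish. Group the others by the plane spanned by $\al$ and $\beta$. The roots in such a plane form a dihedral system, and it suffices to sum their contribution over the subgroup that they generate. So we may take $\RR^N=\mathbb C$, with coordinate $\zeta$ and roots $\al_j=\sqrt2\,i\,e^{i\pi j/m}$, $0\le j<m$. Write $\delta_j=\delta_{\al_j}$. For complex polynomials $u,v$ on $\RR^2$ set
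$$b_{I,J}(u,v)=-\sum_{j\in I}\frac{\overline{\delta_jv}}{x_{\al_j}}\sum_{j'\in J}\langle\al_j,\al_{j'}\rangle\,\delta_{j'}\delta_ju .$$
Either $k$ is constant, or $m=2n$ and $k$ depends on the parity of $j$. It therefore suffices to treat two forms:
$$\text{(a) } b=b_{\rm all,all},\qquad\qquad\text{(b) } b=b_{\rm even,odd}+b_{\rm odd,even}\quad(m=2n).$$
Indeed, $b_{\rm even,even}$ and $b_{\rm odd,odd}$ are of type (a) for a subsystem, or are zero. In both cases the inner sum is odd under $\sigma_{\al_j}$, so $b(u,v)$ is a polynomial. Changing the sign of a root does not change $b$, so $b$ is covariant under the rotation by $\pi/m$.

Let $\bar b$ be the $G$-average of $b$. Its value at a point depends only on the values of $u,v$ on the orbit. By homogeneity we may assume that the orbit lies on the circle $\zeta=e^{i\varphi}$. Put $e_l=\zeta^l$ for $0\le l\le m$ and $e_{-l}=\bar\zeta^{\,l}$ for $0<l<m$. By Vandermonde's determinant, these $2m$ functions span all functions on the orbit.

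Now $\bar b(e_l,e_{l'})$ is an invariant polynomial of degree $|l|+|l'|-4<2m$. On the circle it thus equals $a_0+a_1\cos m\varphi$, with $a_1=0$ if its degree is less than $m$. Rotation by $\pi/m$ multiplies it by $e^{i\pi(l-l')/m}$. Hence $a_0=0$ unless $l=l'$, and $a_1=0$ unless $|l-l'|=m$. In the latter case $|l|+|l'|=m$, so again $a_1=0$. Therefore $\bar b$ is diagonal, and its entries are the means of $b(e_l,e_l)$ over the circle.

It remains to show that these means are non-negative. By symmetry it is enough to consider $l\ge0$ and the term $j=0$. Let
$$U_l=\frac{\sin l\varphi}{\sin\varphi}=\sum_{s=0}^{l-1}\zeta^{l-1-2s},\qquad D=\sum_{j'\in J}\langle\al_0,\al_{j'}\rangle\delta_{j'},$$
where $J$ consists of all indices in case (a) and of the odd ones in case (b). Since $\delta_0e_l=\sqrt2\,iU_l$, the term in question is $-\sqrt2\,U_l\,DU_l/\sin\varphi$. Put $\kappa_s=\sum_{j'\in J}e^{2\pi ij's/m}$. Summing a geometric series gives, for $1\le r<m$,
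$$D\zeta^r=\sqrt2\,i\sum_{s=0}^{r-1}(\kappa_s+\kappa_{s+1})\zeta^{r-1-2s}.$$
For $0\le s<m$, the only non-zero $\kappa_s$ are $\kappa_0=m$ in case (a), and $\kappa_0=n$, $\kappa_n=-n$ in case (b). Consequently
$$-\frac{D(\zeta^r+\bar\zeta^r)}{2\sqrt2\,\sin\varphi}=
\begin{cases}mU_{r-1}&\text{in case (a)},\\
n\,(U_{r-1}+\mathbf 1_{r\geq n}U_{m-r-1}+\mathbf 1_{r>n}U_{m-r+1})&\text{in case (b)}.\end{cases}$$
Also $D1=0$. So both $U_l$ and $-DU_l/\sin\varphi$ have non-negative Fourier coefficients, and their product has non-negative mean.
\end{proof}

\begin{prop}[Bochner inequality]\label{bochner}
If $u\in D(L)$, then $\partial_ju,\delta_\al u\in H_\nu$ and
$$\sum_j\EE_\nu(\partial_ju)+\sum_\al k_\al\EE_\nu(\delta_\al u)\le\int(Lu)^2\diff\nu-\EE_\nu(u).$$
\end{prop}

\begin{proof}
By density we may assume that $u$ is a polynomial. Let $z_\al=\delta_\al u$. Differentiating $x_\al z_\al=u-u^\al$ gives
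$$\partial_jz_\al=\delta_\al\partial_ju+\al_j\frac{(\partial_\al u)^\al-z_\al}{x_\al},\qquad
x_\al\partial_\al z_\al=\partial_\al u+(\partial_\al u)^\al-2z_\al .$$
From these identities and \eqref{lap} we obtain
$$[L,\partial_j]u=\partial_ju+2\sum_\al k_\al\al_j\frac{\partial_\al z_\al}{x_\al},\qquad
[L,\delta_\al]u=z_\al-\frac{2T_\al z_\al}{x_\al}.$$
Insert these in $\int(Lu)^2\diff\nu=-\EE_\nu(u,Lu)$. The right side of the claimed inequality minus its left side is then
$$2\sum_\al k_\al\int(\partial_\al u-z_\al)\frac{\partial_\al z_\al}{x_\al}\diff\nu+2\int B(u)\diff\nu .$$
The function $\partial_\al z_\al/x_\al$ is even under $\sigma_\al$, and the even part of $\partial_\al u-z_\al$ is $\frac12x_\al\partial_\al z_\al$. So the first term equals $\sum_\al k_\al\int(\partial_\al z_\al)^2\diff\nu\ge0$. The second is non-negative by Lemma \ref{dihedral}.
\end{proof}

\section{Logarithmic Sobolev inequality}

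To avoid integrability questions, we first prove the Dunkl version of Beckner's inequality \cite{B}.

\begin{prop}\label{beckner}
For $0<r<1$ and $g\in H_\nu$ we have $\norm{g}_{L^2(\nu)}^2-\norm{g}_{L^{1+r}(\nu)}^2\le(1-r)\EE_\nu(g)$.
\end{prop}

\begin{proof}
All integrals in this proof are taken with respect to $\nu$. Let $\lambda$ be the minimum of $\EE_\nu(g)+\norm{g}_{L^{1+r}(\nu)}^2/(1-r)$ subject to $\int g^2=1$. By compactness it is attained at some $u\geq0$. We must show that $\lambda\ge1/(1-r)$. This is clear if $u$ is constant, so assume that $\EE_\nu(u)>0$. The Euler--Lagrange equation gives $u\in D(L)$ and
$$-Lu=\lambda u-cu^r\qquad\text{for some }c>0 .$$

Suppose that $0\le h\in D(L)$, $\epsilon>0$, and $Lh/(h+\epsilon)$ is bounded. For bounded $\phi\in H_\nu$ we have $\Gamma_k(h,\phi^2/(h+\epsilon))\le\Gamma_k(\phi)$. This holds term by term, because $(a-b)(x^2/a-y^2/b)\le(x-y)^2$ for $a,b>0$. By truncation it follows that
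$$\EE_\nu(\phi)\geq\int\phi^2\,\frac{-Lh}{h+\epsilon}\qquad\forall\phi\in H_\nu .$$
We use this for $\phi=\partial_ju$ with $h=u$, and for $\phi=\delta_\al u$ with $h=(u+u^\al)/2$. Writing $a=u+\epsilon$, we get
\begin{align*}
0\le X:=\sum_j\EE_\nu(\partial_ju)+\sum_\al k_\al\EE_\nu(\delta_\al u)
&\geq\lambda\int\Big(\frac ua|\nabla u|^2+\sum_\al k_\al\frac{u+u^\al}{a+a^\al}(\delta_\al u)^2\Big)\\
&\quad-c\int\Big(a^{r-1}|\nabla u|^2+\sum_\al k_\al\frac{a^r+(a^\al)^r}{a+a^\al}(\delta_\al u)^2\Big).
\end{align*}
The first integral tends to $\EE_\nu(u)$ as $\epsilon\to0$. Since $\tanh(rs)\geq r\tanh s$ for $s\ge0$, we have $r\frac{a^r+b^r}{a+b}\le\frac{a^r-b^r}{a-b}$ for $a,b>0$. So $r$ times the second integral is at most $\EE_\nu(u,a^r)=-\int a^rLu$. Letting $\epsilon\to0$ and using Proposition \ref{bochner}, we find
$$\int(Lu)^2-\EE_\nu(u)\geq X\ge rX\geq r\lambda\,\EE_\nu(u)+c\int u^rLu .$$
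On the other hand, the equation gives $\int(Lu)^2=\lambda\EE_\nu(u)+c\int u^rLu$. Hence $\lambda-1\geq r\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lsi}]
Let $f$ be Lipschitz with compact support and $\norm{f}_2=1$. Define $g$ by $g^2\diff\nu=f^2\diff\mu_k$, with the sign of $f$. Letting $r\to1$ in Proposition \ref{beckner} gives $\int g^2\log g^2\diff\nu\le2\EE_\nu(g)$. Integration by parts gives $\EE_\nu(g)=\EE(f)+\int f^2(|x|^2/4-d/2)\diff\mu_k$. Therefore
\begin{equation}\label{linear}
\int f^2(\log f^2+c_k)\diff\mu_k\le2\EE(f),\qquad c_k:=d+\log M_k .
\end{equation}
Optimising over dilations of $f$ yields the theorem. The function $f^2=M_k^{-1}e^{-|x|^2/2}$ gives equality.
\end{proof}

By homogeneity, \eqref{linear} also holds when $\norm{f}_2\le1$. We shall use it in the following form.

\begin{cor}\label{GN}
Let $d>2$. For small $r>0$, let $K_r$ be the best constant in
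$$\int|f|^{2+r}\diff\mu_k\le K_r\left(\tfrac4d\EE(f)\right)^{dr/4}\norm{f}_2^{2+r-dr/2}.$$
Then $\limsup_{r\to0}K_r^{2/r}\le e^{-d/2}/M_k$.
\end{cor}

\begin{proof}
By scaling we may assume that $\norm{f}_2=1$ and $\EE(f)=d/4$. By \eqref{sob}, $\norm{f}_q$ is then uniformly bounded for $q=2d/(d-2)$. For $s\ge0$ put
$$\Phi_0(s)=s^2(\log s^2+c_k),\qquad\Phi_r(s)=s^2\big(\tfrac2r(s^r-1)+c_k\big).$$
Fix $\eta>0$. Since $\Phi_0'(s)\le Cs^2$, we can choose $\theta>0$ with $\Phi_0(\theta)<0$ and $\Phi_0(s)\le\Phi_0((s-\theta)_+)+\eta s^2$ for all $s\ge0$. For all small $r$ we have $\Phi_r\le0$ on $[0,\theta]$, and $\Phi_r(s)\le\Phi_0(s)+\eta s^q$ on $[\theta,\infty)$. Hence
$$\Phi_r(s)\le\Phi_0((s-\theta)_+)+\eta(s^2+s^q)\qquad\forall s\geq0 .$$
Applying \eqref{linear} to $(|f|-\theta)_+$, we obtain $\frac2r\big(\int|f|^{2+r}\diff\mu_k-1\big)+c_k\le d/2+C\eta$. As $\eta$ is arbitrary, the claim follows.
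\end{proof}

\section{The best constant}

Throughout this section $d>2$, and we set
$$q=\frac{2d}{d-2},\qquad A=\frac{d(d-2)}4,\qquad A'=\frac{d(d+2)}4=A+d=(q-1)A,\qquad y_N=\Big(\frac{C_*}{C_{DS}}\Big)^d .$$
We write $y_{N+n}$ for the same ratio when $R$ is viewed in $\RR^{N+n}$.

\subsection{Extremal functions}

The scheme of the next proof is that of \cite{AAP}. We include it because we need every $N$.

\begin{lem}\label{exist}
The constant $C_{DS}$ is attained in $\dot H$.
\end{lem}

\begin{proof}
For $f\in C_c^\infty(\RR^N)$ let $\beta(f)=\sup_{t>0}t^{(d-2)/4}\norm{P_tf}_\infty$, which is finite by \eqref{heat}. If $\lambda=2\beta(f)t^{-(d-2)/4}$, then $\mu_k(|f|>\lambda)\le4\lambda^{-2}\norm{f-P_tf}_2^2$. Integrating in $\lambda$ and using the spectral theorem, we get
$$\norm{f}_q^q\le C\beta(f)^{q-2}\int_0^\infty\norm{f-P_tf}_2^2\,\frac{\mathrm dt}{t^2}=C'\beta(f)^{q-2}\EE(f).$$

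Take an extremising sequence $f_n\in C_c^\infty(\RR^N)$ with $\norm{f_n}_q=1$. After dilations, there are points $x_n$ with $|P_1f_n(x_n)|\geq c>0$. By \eqref{heat}, $\varrho(x_n)$ is bounded. Translations along $F$ are symmetries of the problem, so we may assume that $x_n\to x_*$. Passing to a subsequence, $f_n\to f$ weakly in $\dot H$. By Rellich's theorem in the open chambers, we may also assume convergence almost everywhere. By \eqref{gauss}, $h_1(x_n,\cdot)\to h_1(x_*,\cdot)$ in $L^{q/(q-1)}(\mu_k)$. Hence $P_1f(x_*)\ne0$, and $a:=\norm{f}_q^q>0$.

We have $\EE(f_n)=\EE(f)+\EE(f_n-f)+o(1)$, and $\norm{f_n-f}_q^q\to1-a$ by the Brezis--Lieb lemma \cite{BL}. Thus
$$1\geq C_{DS}^2\EE(f)+(1-a)^{2/q}\geq a^{2/q}+(1-a)^{2/q}.$$
This forces $a=1$, and $f$ is extremal.
\end{proof}

We now move to the unit sphere $\Sp\subset\RR^N\times\RR$, whose points we write as $\omega=(\omega',\tau)$. Let $\sigma$ be the probability measure on $\Sp$ proportional to $w_k(\omega')$ times surface measure. Define $\Gamma_k$ on $\Sp$ as before, using the spherical gradient, and put
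$$\QQ(u)=\int\big(\Gamma_k(u)+Au^2\big)\diff\sigma .$$
Let $H(\Sp)$ be the completion of $C^\infty(\Sp)$ for $\QQ$.

Set $\Omega=2/(1+|x|^2)$ and $f(x)=\Omega^{d/2-1}u(\Omega x,\Omega-1)$. The factor $\Omega$ is $G$-invariant and $-\Delta_k\Omega^{d/2-1}=A\Omega^{d/2+1}$. So the usual stereographic computation gives
$$\EE(f)=V\QQ(u),\qquad\norm{f}_q^q=V\int|u|^q\diff\sigma,\qquad V=\int\Omega^d\diff\mu_k=2^{d/2}M_k\frac{\Gamma(d/2)}{\Gamma(d)} .$$
Since $d>2$, functions vanishing near $\tau=-1$ are dense in $H(\Sp)$, so this identifies $\dot H$ with $H(\Sp)$. As $AV^{2/d}=C_*^{-2}$, the sharp inequality becomes
\begin{equation}\label{sphere}
\QQ(u)\geq A\,y_N^{2/d}\norm{u}_{L^q(\sigma)}^2 .
\end{equation}
Taking $u=1$ shows that $y_N\le1$.

Call an extremal $u$ of \eqref{sphere} \emph{normalised} if $u\ge0$ and $\int u^q\diff\sigma=y_N$. The first and second variations then give
\begin{align}
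\QQ(u,\phi)&=A\int u^{q-1}\phi\diff\sigma&&\text{for all }\phi\in H(\Sp),\label{EL}\\
\QQ(\phi)&\geq A'\int u^{q-2}\phi^2\diff\sigma&&\text{whenever }\int u^{q-1}\phi\diff\sigma=0.\label{stab}
\end{align}

\begin{lem}\label{moser}
If $u$ is a normalised extremal, then $u^a\in H(\Sp)$ for all $a\geq1$.
\end{lem}

\begin{proof}
This is the Brezis--Kato iteration. Let $\chi(s)=s^a$ on $[0,K]$, continued by its tangent line, and let $\psi(s)=\int_0^s(\chi')^2$. Then $s\psi(s)\le a^2\chi(s)^2$, and $\Gamma_k(\chi(u))\le\Gamma_k(u,\psi(u))$ by Cauchy--Schwarz. So \eqref{EL} gives
$$\int\Gamma_k(\chi(u))\diff\sigma\le Aa^2\int u^{q-2}\chi(u)^2\diff\sigma .$$
Split $u^{q-2}$ into a bounded part and a part that is small in $L^{d/2}$, and absorb the latter by \eqref{sphere}. This yields $\QQ(\chi(u))\le C\int u^{2a}\diff\sigma$ uniformly in $K$. Hence $u\in L^{2a}$ implies $u^a\in H(\Sp)\subset L^q$, and we iterate.
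\end{proof}

Let $u_s$ be the function corresponding to the dilate $e^{s(d-2)/2}f(e^sx)$. If $u$ is a normalised extremal, so is $u_s$. For a suitable $s$, the hemispheres $\pm\tau>0$ carry equal parts of $\int u_s^q\diff\sigma$. The two functions
\begin{equation}\label{reflect}
u^\pm(\omega',\tau)=u_s(\omega',\pm|\tau|)
\end{equation}
then have the same $L^q$ norm as $u$, and $\QQ(u^+)+\QQ(u^-)=2\QQ(u)$. So both are normalised extremals, and they are even in $\tau$.

\subsection{Adding two dimensions}

\begin{prop}\label{mono}
Let $u$ be a normalised extremal that is even in $\tau$, and put $J=\int\tau^2u^{2q-2}\diff\sigma$. Then
$$y_{N+2}\le(d+1)J\le y_N .$$
If the second inequality is an equality, then $u$ is $G$-invariant.
\end{prop}

\begin{proof}
The operator $L_0=w_k^{-1}\operatorname{div}(w_k\nabla\,\cdot\,)$ on $\Sp$ satisfies $L_0\tau=-d\tau$ and $L_0\tau^2=2-2(d+1)\tau^2$. Hence $\int\tau^2\diff\sigma=1/(d+1)$. Since $\tau$ is $G$-invariant, we also have
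\begin{equation}\label{odd}
\QQ(\tau g)=\int\tau^2\big(\Gamma_k(g)+A'g^2\big)\diff\sigma\qquad\forall g\in H(\Sp).
\end{equation}

\textbf{Step 1.} We prove the upper bound. Put $I=\int\tau^2u^q\diff\sigma$. By Lemma \ref{moser} we may take $\phi=\tau^2u^{q-1}$ in \eqref{EL}. The cross term is $\frac1q\int\nabla\tau^2\cdot\nabla u^q\diff\sigma=-\frac1q\int u^qL_0\tau^2\diff\sigma$, so
$$\int\tau^2\Gamma_k(u,u^{q-1})\diff\sigma=AJ+\frac{d-2}d\,y_N-\frac{(d-2)(d+2)^2}{4d}\,I .$$
For $a,b\geq0$, Cauchy--Schwarz gives the Stroock--Varopoulos inequality
\begin{equation}\label{SV}
(a^{q/2}-b^{q/2})^2\le\frac{d^2}{d^2-4}(a-b)(a^{q-1}-b^{q-1}),
\end{equation}
which is strict unless $a=b$. Thus $\Gamma_k(u^{q/2})\le\frac{d^2}{d^2-4}\Gamma_k(u,u^{q-1})$.

The function $\phi=\tau u^{q/2}$ is odd in $\tau$, so it is admissible in \eqref{stab}. By \eqref{odd},
$$A'J\le\int\tau^2\Gamma_k(u^{q/2})\diff\sigma+A'I\le\frac{d^3}{4(d+2)}J+\frac d{d+2}\,y_N,$$
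because the terms containing $I$ cancel. This is exactly $(d+1)J\le y_N$. Equality forces equality in \eqref{SV} for $a=u$ and $b=u^\al$ almost everywhere, that is, $u=u^\al$ for every root.

\textbf{Step 2.} We prove the lower bound. Let $\Sp'\subset\RR^N\times\RR^3$, $\sigma'$ and $\QQ'$ be the objects attached to $\RR^{N+2}$. For $g$ even in $\tau$, define $\tilde g(\omega',z)=g(\omega',|z|)$ on $\Sp'$. Then $\int\tilde g\diff\sigma'=(d+1)\int\tau^2g\diff\sigma$, and \eqref{odd} says that $\QQ'(\tilde g)=(d+1)\QQ(\tau g)$.

Every smooth odd function has the form $\phi=\tau g$ with $g$ smooth and even. Apply H\"older's inequality and \eqref{sphere} on $\Sp'$ to $\tilde g$. For every even $W\geq0$ this gives
\begin{equation}\label{lift}
A'y_{N+2}^{2/(d+2)}\int W\phi^2\diff\sigma\le\Big((d+1)\int\tau^2W^{(d+2)/2}\diff\sigma\Big)^{2/(d+2)}\QQ(\phi).
\end{equation}
By density and Fatou's lemma, \eqref{lift} holds for all odd $\phi\in H(\Sp)$.

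The reflection $\tau\mapsto-\tau$ corresponds to the Kelvin transform, so it exchanges $u_s$ and $u_{-s}$. Hence $\phi=u_s-u_{-s}$ is odd, and $W=\max(u_s,u_{-s})^{q-2}$ is even. For $s\ne0$ we have $\phi\neq0$, since no non-zero function in $L^q(\mu_k)$ is invariant under a non-trivial dilation. By \eqref{EL},
$$\QQ(\phi)=A\int(u_s^{q-1}-u_{-s}^{q-1})\phi\diff\sigma\le A'\int W\phi^2\diff\sigma .$$
Since $(q-2)(d+2)/2=2q-2$, comparison with \eqref{lift} yields
$$y_{N+2}\le(d+1)\int\tau^2\max(u_s,u_{-s})^{2q-2}\diff\sigma .$$
By Lemma \ref{moser}, $u\in L^{2q-2}(\sigma)$, so $u_{\pm s}\to u$ in that space as $s\to0$. This gives $y_{N+2}\le(d+1)J$.
\end{proof}

\subsection{Sharp constants}

\begin{prop}\label{limit}
We have $y_{N+n}\to1$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $n>2$, $D=d+n$ and $r=4/(D-2)$. Put
$$\Sigma_D=\Big(\frac{D(D-2)}2\Big)^{D/2}\frac{\Gamma(D/2)}{\Gamma(D)}.$$
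The constant $C_*$ for $\RR^{N+n}$ is given by $C_*^{-D}=(2\pi)^{n/2}M_k\Sigma_D$. The sharp Euclidean inequality \cite{A,T} on $\RR^n$ reads $S_n\norm{g}_{2n/(n-2)}^2\le\norm{\nabla g}_2^2$, where $S_n^{n/2}=(2\pi)^{n/2}\Sigma_n$.

Let $f\in C_c^\infty(\RR^N\times\RR^n)$ have energy $1=\EE_x+\EE_z$, split according to the two variables $(x,z)$. The function $g(z)=\norm{f(\cdot,z)}_2$ satisfies $\int|\nabla g|^2\le\EE_z$. Apply the inequality of Corollary \ref{GN} for each $z$, then H\"older's inequality in $z$, and then the Euclidean inequality to $g$. We obtain
$$\norm{f}_{2+r}^{2+r}\le K_r\Big(\frac{4\EE_x}d\Big)^{\frac d{D-2}}\Big(\int g^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{D-2}}\le K_r\Big(\frac{4\EE_x}d\Big)^{\frac d{D-2}}\Big(\frac{\EE_z}{S_n}\Big)^{\frac n{D-2}}.$$
The right side is largest when $\EE_x=d/D$ and $\EE_z=n/D$. Raising to the power $(D-2)/2=2/r$ gives
$$\frac1{y_{N+n}}\le K_r^{2/r}M_k\,4^{d/2}\,\frac{\Sigma_DD^{-D/2}}{\Sigma_nn^{-n/2}} .$$
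By Stirling's formula, $\Sigma_DD^{-D/2}\sim\sqrt2\,e^{-1}(e/4)^{D/2}$. So the last quotient tends to $(e/4)^{d/2}$. Corollary \ref{GN} now shows that $\limsup1/y_{N+n}\le1$, and we already know that $y_{N+n}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exist} and \eqref{reflect}, there is an even normalised extremal in each dimension. Proposition \ref{mono} gives $1\geq y_N\geq y_{N+2}\geq y_{N+4}\geq\cdots$. By Proposition \ref{limit}, all these numbers equal $1$. Thus $C_{DS}=C_*$. The function $u=1$ is extremal, and hence so are all the functions listed in the theorem.

Conversely, let $u$ be a normalised extremal. The functions $u^\pm$ in \eqref{reflect} give equality in Proposition \ref{mono}. So they are $G$-invariant, and therefore so is $u$. We conclude by the argument of Frank and Lieb \cite{FL}, which uses Hersch's centring. For $\xi$ in the open unit ball of $F\times\RR$, consider the conformal map of $\Sp$
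$$\Psi_\xi(\omega)=\xi+(1-|\xi|^2)\frac{\omega+\xi}{|\omega+\xi|^2}.$$
It is conjugate to a dilation by an orthogonal map of $F\times\RR$. Pushing $u^q\sigma$ forward by $\Psi_\xi$ therefore produces another $G$-invariant normalised extremal. The map $\xi\mapsto\int\Psi_\xi u^q\diff\sigma$ takes values in $F\times\RR$, and extends continuously to the closed ball as the identity on the boundary. By Brouwer's theorem it has a zero, so we may assume that $\int\omega\,u^q\diff\sigma=0$.

Now take $\phi=\omega_ju$ in \eqref{stab} and sum over $1\le j\le N+1$. As $u$ is invariant, $\sum_j\Gamma_k(\omega_ju)=\Gamma_k(u)+du^2$. Hence
$$\QQ(u)+d\int u^2\diff\sigma\geq A'\int u^q\diff\sigma=(q-1)\QQ(u).$$
Since $(q-2)A=d$, this forces $\Gamma_k(u)=0$, so $u$ is constant. Undoing $\Psi_\xi$, the original extremal is a multiple of $|\omega+\xi|^{2-d}$. This corresponds to $f=c(\lambda^2+|x-x_0|^2)^{1-d/2}$ with $x_0\in F$.

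Finally, let $f\ne0$ be an arbitrary extremal. Then $|f|$ is also extremal, so it is smooth and positive, and $f$ has constant sign on each chamber. The equality $\EE(f)=\EE(|f|)$ forces $ff^\al\geq0$ for every root. Since $G$ permutes the chambers transitively, $f=\pm|f|$.
\end{proof}

\section{Other exponents}

\begin{proof}[Proof of Theorem \ref{L1}]
Here $q=d/(d-1)$. Let $n\geq1$ be the rank of $R$.

\textbf{Case $N=1$.} For odd $f$ we have $\nabla_kf=|x|^{-2k}(|x|^{2k}f)'$. Take $f(x)=\operatorname{sgn}(x)|x|^{-2k}g(|x|)$, where $g\in C_c^\infty(0,\infty)$ rises from $0$ to $1$, equals $1$ on $[1,K]$, and then decreases to $0$. Then $\norm{\nabla_kf}_1=2^{k+2}$. Since $2k-2kq=-1$, we have $\norm{f}_q^q\geq2^{k+1}\log K$. Letting $K\to\infty$ shows that \eqref{sob} fails.

\textbf{Case $n=1$, $N\geq2$.} Let the root be $\sqrt2\,e_1$. Taking even and odd parts in $x_1$ does not increase $\norm{\nabla_kf}_1$, so we treat the two parities separately. For even $f$ we have $\nabla_kf=\nabla f$, and \eqref{sob} is the Sobolev inequality with a monomial weight \cite[Theorem 1.3]{CRO}. For odd $f$ put $g=|x_1|^{2k}f$. Then $|\nabla g|=|x_1|^{2k}|\nabla_kf|$, and the claim becomes
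$$\norm{g}_{L^q(m)}\le C\int|\nabla g|\diff x,\qquad\mathrm dm=|x_1|^{-\theta}\diff x,\qquad\theta=\frac{2k}{d-1}<1 .$$
By Maz'ya's theorem \cite[Section 1.4.2]{Mazya}, this holds provided that $m(B(x,r))\le Cr^{q(N-1)}$ for all balls. That condition is satisfied because $N-\theta=q(N-1)$.

\textbf{Case $n\geq2$.} Let $x'$ be the projection of $x$ onto $F^\perp$, so that $\varrho=|x'|$. We have $x'\cdot\nabla_kf=x'\cdot\nabla f+\sum_\al k_\al(f-f^\al)$. Integration by parts gives
$$(n-1+2\gamma)\norm{f/\varrho}_1=-\int\frac{x'}\varrho\cdot\nabla|f|\diff\mu_k\le\norm{\nabla_kf}_1+2\gamma\norm{f/\varrho}_1 .$$
Hence $(n-1)\norm{f/\varrho}_1\le\norm{\nabla_kf}_1$.

Since $\int|x-y|^2h_t(x,y)\diff\mu_k(y)=2dt$, Schur's test shows that $T_jP_t$ has norm at most $Ct^{-1/2}$ on $L^q(\mu_k)$. With \eqref{heat} and the semigroup property, this gives
$$\norm{\Delta_kP_t\phi}_q\le Ct^{-3/2}\norm{\phi}_1,\qquad\norm{T_jP_t\phi}_q\le\frac Ct\int|\phi|\,(1+\varrho/\sqrt t)^{-\epsilon_0/d}\diff\mu_k .$$
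Let $\eta_t=\eta(\varrho/\sqrt t)$, where $\eta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. As $\eta_t$ is $G$-invariant,
$$\Delta_kP_tf=\Delta_kP_t(\eta_tf)+\sum_jT_jP_t\big((1-\eta_t)T_jf-f\partial_j\eta_t\big).$$
Therefore
$$\norm{\Delta_kP_tf}_q\le Ct^{-3/2}\int_{\varrho\le2\sqrt t}|f|\diff\mu_k+\frac Ct\int_{\varrho\geq\sqrt t}|\nabla_kf|\,(\sqrt t/\varrho)^{\epsilon_0/d}\diff\mu_k .$$
Since $f=-\int_0^\infty\Delta_kP_tf\diff t$, integration in $t$ yields $\norm{f}_q\le C\norm{f/\varrho}_1+C\norm{\nabla_kf}_1\le C'\norm{\nabla_kf}_1$.
\end{proof}

We end by showing that the radial constant can fail to be optimal when $p\neq2$.

\begin{prop}\label{break}
Let $1<p<d$, and let $\kappa>0$ be an eigenvalue of $\sum_\al k_\al\,\al\otimes\al$. If $(p-2)(p\kappa-d+2)<0$, then the best constant in \eqref{sob} is strictly larger than the best constant for radial functions.
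\end{prop}

This covers all $p<2$ when $N=1$, since then $\kappa=d-1$. It also covers all $2<p\le N$ when $R$ is irreducible of rank $N\geq3$, since then $\kappa=2\gamma/N$.

\begin{proof}
Write $r=|x|$. By \cite{T}, the radial optimiser is $U=(1+r^{p/(p-1)})^{1-d/p}$. Put $\psi=U'$ and $W=|\psi|^{p-2}$, so that $-r^{1-d}(r^{d-1}W\psi)'=\lambda U^{q-1}$ for some $\lambda>0$. Differentiating this equation and testing it with $\psi$ gives
\begin{equation}\label{zero}
\int_0^\infty W\Big((p-1)\psi'^2+(d-1)\frac{\psi^2}{r^2}\Big)r^{d-1}\diff r=\lambda(q-1)\int_0^\infty U^{q-2}\psi^2r^{d-1}\diff r .
\end{equation}

Let $\xi$ be a unit eigenvector for $\kappa$. Put $\ell=\langle\xi,x\rangle/r$ and $\phi=\psi\ell$. The radial component of $\nabla_k\phi$ is $(\psi'+\kappa\psi/r)\ell$, and its tangential part has squared length $(1+\kappa)^2(1-\ell^2)\psi^2/r^2$. The $w_k$-weighted mean of $\ell^2$ over the unit sphere is $(1+\kappa)/d$, because $\int\langle\xi,x\rangle^2\diff\nu=1+\kappa$ and $\int|x|^2\diff\nu=d$.

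As $\phi$ is odd, the first variations at $U$ in the direction $\phi$ vanish. The second variation of $\norm{\nabla_kf}_p^p/\norm{f}_q^p$ is a positive multiple of
$$\int_0^\infty\Big[W\Big((p-1)\Big(\psi'+\frac{\kappa\psi}r\Big)^2+(1+\kappa)(d-1-\kappa)\frac{\psi^2}{r^2}\Big)-\lambda(q-1)U^{q-2}\psi^2\Big]r^{d-1}\diff r .$$
Let $Z=\int_0^\infty|\psi|^pr^{d-3}\diff r$, which is finite. By \eqref{zero} and the identity $p\int_0^\infty W\psi\psi'r^{d-2}\diff r=-(d-2)Z$, the displayed integral equals
$$\frac\kappa p\,(p-2)(p\kappa-d+2)\,Z<0 .$$
Since $Z<\infty$, it stays negative when $\phi$ is cut off radially near $0$ and $\infty$. For such a cut-off function the second-order expansion is justified, so $U+\epsilon\phi$ has a smaller quotient than $U$ for small $\epsilon\neq0$.
\end{proof}

\end{document}
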